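\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On convergence and Abel-Poisson summation\\
of twisted Fourier series: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of B\'edos and Conti on norm convergence and Abel-Poisson summation of Fourier series in reduced twisted group $C^*$-algebras, including the cases of all Gromov hyperbolic groups and all finitely generated Coxeter groups. Neither Ozawa's multiplier theorem nor any Haagerup inequality is assumed. The multiplier bound comes from a finite telescoping sum. The Haagerup inequalities for both classes come from one counting argument, followed by repeated squaring.
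\end{abstract}

\section{Introduction}

The Abel-Poisson means $\sum_k r^{|k|}\widehat f(k)z^k$ of a continuous function $f$ on the circle tend uniformly to $f$ as $r\to1^-$. Two facts are responsible: for each $r<1$ the series converges uniformly, and the operators sending $f$ to its means have bounded norms. Now let $G$ be a discrete group and $\sigma$ a normalized $\T$-valued 2-cocycle on $G$. An element $x$ of $C_r^*(G,\sigma)$ has a Fourier series $\sum_{g}\widehat x(g)\Lambda_\sigma(g)$, and a proper function $L:G\to[0,\infty)$ can play the role of $|k|$. The two facts then become two problems:

\smallskip
i) deducing norm convergence of a Fourier series from the decay of its coefficients with respect to $L$;

\smallskip
ii) bounding the multipliers $r^L$ uniformly for $0<r<1$.

\smallskip
B\'edos and Conti \cite{BC} treat i) by means of their notion of H-growth, which is recalled in Section 2. Their result \cite[Theorem 1.1]{BC} reads as follows.

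\begin{theorem}\label{conv}
Let $L:G\to[0,\infty)$ be proper.

\smallskip\noindent
1) If $G$ has polynomial H-growth w.r.t.\ $L$, there is an $s>0$ such that every $x\in C_r^*(G,\sigma)$ with $\sum_g|\widehat x(g)|^2(1+L(g))^s<\infty$ is the operator norm sum of its Fourier series.

\smallskip\noindent
2) If $G$ has subexponential H-growth w.r.t.\ $L$, the same is true of every $x\in C_r^*(G,\sigma)$ with $\sum_g|\widehat x(g)|^2\exp(tL(g))<\infty$ for some $t>0$.
\end{theorem}

Their Abel-Poisson theorem \cite[Theorems 5.9 and 5.12, Example 5.10]{BC} lies deeper and is our main concern.

\begin{theorem}\label{AP}
Suppose that one of the following holds:
\begin{itemize}
\item[a)] $G$ is Gromov hyperbolic and $L$ is the word-length w.r.t.\ any finite generating set;
\item[b)] $(G,S)$ is a Coxeter system, $S$ is finite, and $L$ is the word-length w.r.t.\ $S$;
\item[c)] $L:G\to[0,\infty)$ is proper and negative definite, and $G$ has subexponential H-growth w.r.t.\ $L$.
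\end{itemize}
Then for every $\sigma$ and every $x\in C_r^*(G,\sigma)$, the series
$$\sum_{g\in G}r^{L(g)}\,\widehat x(g)\Lambda_\sigma(g),\qquad 0<r<1,$$
converges in operator norm, and its sum tends to $x$ in operator norm as $r\to1^-$.
\end{theorem}

In \cite{BC}, most of the work in cases a) and b) is done by substantial theorems quoted from the literature. We keep the division into i) and ii), which goes back to Haagerup \cite{Haa}, and settle both directly.

\medskip
For hyperbolic groups, ii) is a theorem of Ozawa \cite{Oz}. His proof follows geodesic rays towards a boundary point, covers the relation $d(x,y)\le n$ by $n+1$ overlapping relations, controls the overlaps, and removes them with tensor products of inclusion-exclusion vectors. The later results on radial multipliers in \cite{MS,Ve,MV} rest on this construction. We work instead with the level sets of the Gromov product at the identity. Membership in each level set is decided by \emph{one} intersection of two sets of bounded diameter (Lemma \ref{sets}), so there are no overlaps to remove. A telescoping sum then factorizes $r^{d(x,y)}$ (Proposition \ref{hypmult}). Two ideas are retained from \cite{Oz}: testing a metric inequality by intersecting small sets, and using finite sets to index a Hilbert space. The geometric weights originate in the case of trees \cite{PS}.

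\medskip
For i), one needs polynomial H-growth, that is, a Haagerup inequality. This is due to Jolissaint and de la Harpe for hyperbolic groups \cite{Jol,dH}. For Coxeter groups it was obtained by Fendler \cite{Fen}, who lets a torsion-free subgroup of finite index act on a product of trees, and by Chatterji and Ruane \cite{CR}, who use the finite-dimensional cube complex of Niblo and Reeves \cite{NR}. We use the familiar method of centres of triangles (see \cite{RRS,Laf,CR} and Sapir's survey \cite{Sa}). The criteria in \cite{CR,Sa} also require control near the end of an arbitrarily long side. Repeated squaring makes this unnecessary: it suffices to bound the total number of centres belonging to a side (Proposition \ref{centres}). For Coxeter groups this amounts to counting the regions of a hyperplane arrangement, and neither trees nor cube complexes have to be constructed.

\medskip
Theorem \ref{conv} is elementary already in \cite{BC}. We use the same decomposition into shells, but a Weierstrass M-test replaces the decay properties and weighted spaces. It is proved in Section 3, together with the Haagerup inequalities. Section 4 deals with multipliers. Section 5 contains the proof of Theorem \ref{AP} and of the other summation theorems announced in the introduction of \cite{BC}. The only outside results we need are the textbook facts stated in Section 2.

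\section{Preliminaries}

We write $e$ for the identity of $G$ and $\chi_E$ for the characteristic function of a set $E$. As in \cite{BC}, a series indexed by $G$ converges when the net of all its finite partial sums does.

\subsection{On twisted group $C^*$-algebras and H-growth}

The unitaries $\Lambda_\sigma(g)$ on $\ell^2(G)$ are given by $\Lambda_\sigma(g)\delta_h=\sigma(g,h)\delta_{gh}$, and $C_r^*(G,\sigma)$ is their closed linear span. For $x$ in this algebra, put $\widehat x=x\delta_e\in\ell^2(G)$. The state $\tau(x)=\widehat x(e)$ is a faithful trace \cite{ZM}, so $x$ is determined by $\widehat x$. For finitely supported $f$, put $\pi_\sigma(f)=\sum_g f(g)\Lambda_\sigma(g)$. When $\sigma=1$ we write $\pi_\lambda(f)$; this is the convolution operator $\eta\mapsto f*\eta$.

\begin{definition}[\cite{BC}]
The \emph{Haagerup content} $c(E)$ of a finite set $E\subseteq G$ is the least $c\ge0$ such that $\|\pi_\lambda(f)\|\le c\|f\|_2$ for all $f$ supported in $E$.

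Let $L:G\to[0,\infty)$ be \emph{proper}, meaning that the sets $B_n=\{g: L(g)\le n\}$ are finite. The \emph{H-growth} of $G$ w.r.t.\ $L$ is \emph{polynomial} if $c(B_n)=O(n^p)$ for some $p>0$, and \emph{subexponential} if $c(B_n)=O(b^n)$ for every $b>1$.
\end{definition}

The pointwise inequality $|\pi_\sigma(f)\eta|\le|f|*|\eta|$ shows that
\begin{equation}\label{twist}
\|\pi_\sigma(f)\|\le c(E)\|f\|_2\quad\text{whenever $f$ is supported in $E$.}
\end{equation}

A positive definite function on $G$ has the form $\varphi(g)=(U(g)\zeta,\zeta)$ for a unitary representation $U$. If $L$ is negative definite, then $r^L$ is positive definite for $0<r<1$, by Schoenberg's theorem. A function $L$ is negative definite if $L(x^{-1}y)=\|\beta(x)-\beta(y)\|^2$ for some map $\beta$ of $G$ into a Hilbert space. See \cite[Chapter 3]{BCR}.

When a finite generating set is fixed, $|g|$ is the word-length, $d(x,y)=|x^{-1}y|$ is the word metric, and $B_n$ and H-growth refer to $L=|\cdot|$.

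\subsection{On hyperbolic groups}

We use the four-point definition of hyperbolicity \cite{GH}. Thus, if $G$ is hyperbolic, then for any word metric there is an integer $\kappa\ge1$ such that
\begin{equation}\label{four}
d(a,b)+d(u,v)\le\max\{d(a,u)+d(b,v),\ d(a,v)+d(b,u)\}+\kappa
\end{equation}
for all $a,b,u,v\in G$. Twice the Gromov product at $e$ is the integer
$$m(x,y)=|x|+|y|-d(x,y),\qquad 0\le m(x,y)\le2\min\{|x|,|y|\}.$$
For $x\in G$ and $k\in\Z$, put
$$T_k(x)=\{w\in G:\ d(x,w)\le|x|-k,\ \ |w|\le k+2\kappa\}.$$
This set stands in for the $k$-th point of a geodesic from $e$ to $x$. The next lemma is our only use of hyperbolicity. Its second part is related to the Helly property of balls in hyperbolic spaces (cf.\ \cite{CE}).

\begin{lemma}\label{sets}
1) Each $T_k(x)$ has diameter at most $3\kappa$.

\smallskip\noindent
2) For every integer $m\ge0$ and all $x,y\in G$,
$$m\le m(x,y)\iff T_{\lfloor m/2\rfloor}(x)\cap T_{\lceil m/2\rceil}(y)\ne\emptyset.$$
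\end{lemma}

\begin{proof}
1) For $v,w\in T_k(x)$, (\ref{four}) gives
$$d(v,w)+|x|\le\max\{|v|+d(w,x),\ d(v,x)+|w|\}+\kappa\le|x|+3\kappa.$$

2) Put $k=\lfloor m/2\rfloor$ and $l=\lceil m/2\rceil$. A point $w$ of the intersection satisfies
\begin{equation}\label{balls}
d(x,w)\le|x|-k,\qquad d(y,w)\le|y|-l,
\end{equation}
so $m\le m(x,y)$ by the triangle inequality.

Conversely, let $m\le m(x,y)$. The two radii in (\ref{balls}) are then non-negative integers whose sum is at least $d(x,y)$. Hence some point of a geodesic from $x$ to $y$ satisfies (\ref{balls}). Among all solutions $w\in G$ of (\ref{balls}), choose one with $|w|$ minimal. Suppose that $|w|\ge l+2\kappa$, and let $w'$ be obtained by moving $\kappa$ steps along a geodesic from $w$ to $e$. By (\ref{four}),
\begin{align*}
d(x,w')&\le\max\{d(x,w)+|w'|,\ |x|+\kappa\}+\kappa-|w|\\
&=\max\{d(x,w),\ |x|+2\kappa-|w|\}\le|x|-k.
\end{align*}
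In the same way $d(y,w')\le|y|-l$, which contradicts minimality. Therefore $|w|\le l-1+2\kappa\le k+2\kappa$, and $w\in T_k(x)\cap T_l(y)$.
\end{proof}

\subsection{On Coxeter groups}

Let $(G,S)$ be a Coxeter system with $S$ finite. In the geometric representation, $G$ acts linearly on $V=\R^S$, and the set $\Phi$ of roots is the union of the orbits of the basis vectors. We have $\Phi=P\sqcup(-P)$, where $P$ consists of the roots with non-negative coordinates, and each $g$ sends exactly $|g|$ elements of $P$ into $-P$ \cite[5.3--5.6]{Hum}. Thus $P\sd gP$ consists of $|g|$ pairs $\pm\alpha$, and
\begin{equation}\label{roots}
|xP\sd yP|=2\,d(x,y),\qquad x,y\in G.
\end{equation}
Taking $\beta(x)=(\chi_{xP}-\chi_P)/\sqrt2\in\ell^2(\Phi)$ shows that the word-length is negative definite; this is the argument of \cite{BJS}.

Every finite subgroup of $G$ is conjugate into a finite subgroup generated by a subset of $S$ (Tits; see \cite[Theorem 4.5.3]{BB}). Hence the finite subgroups of $G$ have bounded order.

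Finally, $k$ hyperplanes cut $\R^n$ into at most $(1+k)^n$ regions. Indeed, the last hyperplane adds as many regions as the others cut out on it, so induction gives the bound $k^n+k^{n-1}\le(1+k)^n$.

\section{Convergence of Fourier series and H-growth}

\begin{proof}[Proof of Theorem \ref{conv}]
For $n\ge1$, put $A_n=\{g: n-1\le L(g)<n\}$ and $b_n=c(A_n)\|\widehat x\chi_{A_n}\|_2$. Note that $c(A_n)\le c(B_n)$. In case 1), $b_n=O(n^{p}\,n^{-s/2})$, and we take $s>2p+2$. In case 2), $b_n=O(\exp(tn/4)\exp(-tn/2))$. In both cases $\sum_n b_n<\infty$.

If a finite set $F$ is disjoint from the finite set $A_1\cup\dots\cup A_m$, then (\ref{twist}) gives
$$\Big\|\sum_{g\in F}\widehat x(g)\Lambda_\sigma(g)\Big\|\le\sum_{n>m}\|\pi_\sigma(\widehat x\chi_{F\cap A_n})\|\le\sum_{n>m}b_n.$$
So the Fourier series converges by the Cauchy criterion. Its sum has the same Fourier coefficients as $x$, and therefore equals $x$.
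\end{proof}

\begin{remark}\rm
If $c(A_n)=O(n^p)$, the Cauchy-Schwarz inequality gives $\sum_nb_n<\infty$ in case 1) for every $s>2p+1$. This is the range obtained in the proof in \cite{BC}.
\end{remark}

The rest of this section is devoted to the following result of \cite{Jol,dH,Fen}.

\begin{theorem}\label{RD}
Hyperbolic groups and finitely generated Coxeter groups have polynomial H-growth w.r.t.\ word-length.
\end{theorem}

We first observe that only convolutions of functions supported in the \emph{same} ball need to be estimated. Iterating an inequality for squares is an old way of computing spectral radii (cf.\ \cite{Py}). A reduction with a similar purpose is obtained in \cite[Lemma 2.1]{MTY} under an assumption on asymptotic dimension.

\begin{lemma}\label{square}
Let $G$ be finitely generated. Suppose that there are $D\ge1$ and $q\ge0$ such that
$$\|f*f'\|_2\le Dn^q\|f\|_2\|f'\|_2$$
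for all $n\ge1$ and all $f,f'$ supported in $B_n$. Then $c(B_n)\le2D(2n)^q$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $f$ be supported in $B_n$, and assume first that $a=\pi_\lambda(f)$ is self-adjoint. Put
$$u_j=\|a^{2^j}\delta_e\|_2,\qquad v_j=D(2^{j+1}n)^q\,u_j\qquad(j\ge0).$$
Since $a^{2^j}\delta_e$ is supported in $B_{2^jn}$, the hypothesis gives $u_{j+1}\le D(2^jn)^qu_j^2$, which says that $v_{j+1}\le v_j^2$. Hence $u_j\le v_j\le v_0^{2^j}$. As $\tau$ is faithful, the spectral measure of $a$ at $\delta_e$ is supported on the whole spectrum of $a$. Therefore
$$\|a\|=\lim_j u_j^{1/2^j}\le v_0=D(2n)^q\|f\|_2.$$
For general $f$, apply this to the real and imaginary parts of the operator $\pi_\lambda(f)$. Their coefficients are supported in $B_n$ and have $\ell^2$-norm at most $\|f\|_2$.
\end{proof}

In the next statement, $I(g)$ should be thought of as the set of possible centres of triangles with a side from $e$ to $g$. The passage to a product of three matrices follows \cite{RRS,Laf,CR}.

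\begin{proposition}\label{centres}
Let a finitely generated group $G$ act on a set $X$ with stabilizers of order at most $K<\infty$. Suppose that there are $C,p>0$ and subsets $I(g)\subseteq X$ such that
$$|I(g)|\le C(1+|g|)^p\quad\text{and}\quad I(g)\cap gI(h)\cap I(gh)\ne\emptyset$$
for all $g,h\in G$. Then $c(B_n)=O(n^{3p/2})$.
\end{proposition}

\begin{proof}
Let $Y\subseteq X$ contain exactly one point of each orbit. To a finitely supported $f\ge0$ associate the block diagonal matrix $\widetilde f=\bigoplus_{y\in Y}f_y$, where for $a,b\in G$
$$f_y(a,b)=\begin{cases}f(ab^{-1})&\text{if }ay\in I(ab^{-1}),\\ 0&\text{otherwise.}\end{cases}$$
Each point of $X$ equals $ay$ for at most $K$ pairs $(a,y)$. So the Hilbert-Schmidt norm satisfies
\begin{equation}\label{HS}
\|\widetilde f\|_{\HS}^2\le K\sum_g|I(g)|\,f(g)^2.
\end{equation}

Let $f,f'\ge0$ be supported in $B_n$, $n\ge1$, and put $f''=f*f'$. For each pair $(g,h)$ choose $(a,y)\in G\times Y$ with $ay\in I(g)\cap gI(h)\cap I(gh)$, and put $b=g^{-1}a$, $u=h^{-1}b$. Then
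$$f(g)f'(h)f''(gh)=f_y(a,b)\,f'_y(b,u)\,f''_y(a,u),$$
and $(a,b,u)$ determines $(g,h)$. Summing over $(g,h)$, we obtain
$$\|f''\|_2^2\le\big(\widetilde f\,\widetilde{f'},\,\widetilde{f''}\big)_{\HS}\le\|\widetilde f\|_{\HS}\,\|\widetilde{f'}\|_{\HS}\,\|\widetilde{f''}\|_{\HS}.$$
All three functions are supported in $B_{2n}$, so (\ref{HS}) yields
$$\|f*f'\|_2\le\big(KC(3n)^p\big)^{3/2}\|f\|_2\|f'\|_2.$$
This extends to complex functions because $|f*f'|\le|f|*|f'|$. Now apply Lemma \ref{square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RD}]
We verify the hypotheses of Proposition \ref{centres}.

\smallskip
\emph{Hyperbolic groups.} Let $G$ act on $X=G$ by left translation, and put
$$I(g)=\{w:\ |w|+d(w,g)\le|g|+2\kappa\}.$$
A point $w\in I(g)$ lies in $T_k(g)$ for $k=|g|-d(w,g)$, and $-2\kappa\le k\le|g|$. Hence $|I(g)|\le|B_{3\kappa}|\,(|g|+2\kappa+1)$ by Lemma \ref{sets}, part 1). Part 2), applied with $x=g$, $y=gh$ and $m=m(g,gh)$, provides a point $w\in I(g)\cap I(gh)$ with
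$$d(g,w)+d(w,gh)\le|g|+|gh|-m=|h|.$$
This point also lies in $gI(h)$.

\smallskip
\emph{Coxeter groups.} Let $X$ be the set of all $A\subseteq\Phi$ with $A\sd P$ finite. It is $G$-invariant by (\ref{roots}). If $gA=A$, then
$$2|g|=|P\sd gP|\le|P\sd A|+|gA\sd gP|=2|P\sd A|.$$
So the stabilizers are finite, and hence of bounded order. Let $\mu(x,y,z)\in X$ be the set of roots belonging to at least two of $xP$, $yP$, $zP$. (This is the median underlying \cite{NR,CR}.) Put
$$I(g)=\{\mu(e,g,z): z\in G\}.$$
Since $\mu$ is symmetric and equivariant, $\mu(e,g,gh)$ lies in $I(g)\cap gI(h)\cap I(gh)$.

It remains to count. For fixed $g$, the set $\mu(e,g,z)$ is determined by $zP\cap(P\sd gP)$. Let $\rho\in V^*$ be the sum of the coordinates. The functional $\rho\circ z^{-1}$ is positive on $zP$ and negative on all other roots. So $\mu(e,g,z)$ depends only on the region containing $\rho\circ z^{-1}$, among those into which $V^*$ is cut by the $|g|$ hyperplanes $\alpha^\perp$, $\alpha\in P\sd gP$. Thus $|I(g)|\le(1+|g|)^{|S|}$.
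\end{proof}

\section{Twisted multipliers}

We need only the easy half of the usual description of Herz-Schur multipliers (cf.\ \cite{BF} and \cite[Proposition 4.3]{BC}).

\begin{lemma}\label{mult}
Let $\varphi$ be a function on $G$. Suppose that there are bounded families $(\xi_u)_{u\in G}$ and $(\eta_v)_{v\in G}$ in a Hilbert space $\HH$ with $\varphi(v^{-1}u)=(\xi_u,\eta_v)$ for all $u,v$. Then there is a linear map $M_\varphi$ of $C_r^*(G,\sigma)$ into itself such that
$$\widehat{M_\varphi(x)}=\varphi\,\widehat x\quad\text{for all }x,\qquad\|M_\varphi\|\le\sup_u\|\xi_u\|\,\sup_v\|\eta_v\|.$$
In particular, if $\varphi$ is positive definite, then $M_\varphi$ exists and $\|M_\varphi\|\le\varphi(e)$.
\end{lemma}

\begin{proof}
Define $W_1,W_2:\ell^2(G)\to\ell^2(G)\otimes\HH$ by $W_1\delta_h=\delta_h\otimes\xi_{h^{-1}}$ and $W_2\delta_h=\delta_h\otimes\eta_{h^{-1}}$. The map $M_\varphi(x)=W_2^*(x\otimes1)W_1$ obeys the stated bound, and
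$$M_\varphi(\Lambda_\sigma(g))\delta_h=\sigma(g,h)\,(\xi_{h^{-1}},\eta_{(gh)^{-1}})\,\delta_{gh}=\varphi(g)\Lambda_\sigma(g)\delta_h.$$
The first assertion follows by linearity and continuity. If $\varphi(g)=(U(g)\zeta,\zeta)$, take $\xi_u=\eta_u=U(u)\zeta$.
\end{proof}

We can now prove Ozawa's uniform bound.

\begin{proposition}\label{hypmult}
Let $G$ be hyperbolic, let $\kappa$ be as in (\ref{four}), and put $N=|B_{3\kappa}|$. For $0<r<1$, Lemma \ref{mult} applies to $\varphi(g)=r^{|g|}$ and gives $\|M_\varphi\|\le(N2^N)^{1/2}$.
\end{proposition}

\begin{proof}
Let $\DD$ be the family of subsets of $G$ of diameter at most $3\kappa$, the empty set included. A member of $\DD$ containing $w$ is a subset of $wB_{3\kappa}$. Hence each member has at most $N$ points, and each point lies in at most $2^N$ members. For $F\in\DD$, let $\theta_F\in\ell^2(\DD)$ be the characteristic function of $\{E\in\DD: E\cap F\ne\emptyset\}$. Then $\|\theta_F\|^2\le N2^N$.

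Put $\omega_0=1$ and $\omega_m=r^{-m}-r^{-(m-1)}>0$ for $m\ge1$, so that $\omega_0+\dots+\omega_n=r^{-n}$. The sets $T_k(x)$ belong to $\DD$, and we define vectors in $\ell^2(\Z)\otimes\ell^2(\DD)$ by
\begin{align*}
\xi_x&=r^{|x|}\sum_{m=0}^{2|x|}\sqrt{\omega_m}\ \delta_m\otimes\delta_{T_{\lfloor m/2\rfloor}(x)},\\
\eta_y&=r^{|y|}\sum_{m=0}^{2|y|}\sqrt{\omega_m}\ \delta_m\otimes\theta_{T_{\lceil m/2\rceil}(y)}.
\end{align*}
Then $\|\xi_x\|^2=1$ and $\|\eta_y\|^2\le N2^N$. By Lemma \ref{sets}, part 2),
$$(\xi_x,\eta_y)=r^{|x|+|y|}\sum_{m=0}^{m(x,y)}\omega_m=r^{|x|+|y|-m(x,y)}=r^{d(x,y)}=\varphi(y^{-1}x),$$
as required.
\end{proof}

\section{Summation processes}

Suppose that a net $(\varphi_i)$ tends pointwise to $1$ and that $\sup_i\|M_{\varphi_i}\|<\infty$. Then
\begin{equation}\label{approx}
\|M_{\varphi_i}(x)-x\|\to0\quad\text{for all }x\in C_r^*(G,\sigma),
\end{equation}
since this is clear on the dense span of the $\Lambda_\sigma(g)$.

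\begin{proof}[Proof of Theorem \ref{AP}]
The maps $M_r=M_{r^L}$, $0<r<1$, exist and are uniformly bounded. In case a) this is Proposition \ref{hypmult}. In cases b) and c), $L$ is negative definite, so $\|M_r\|\le1$ by Schoenberg's theorem and Lemma \ref{mult}. By (\ref{approx}), $M_r(x)\to x$ as $r\to1^-$.

The H-growth of $G$ is subexponential, by Theorem \ref{RD} in cases a) and b) and by assumption in case c). With $t=-2\log r>0$ we have
$$\sum_g|\widehat{M_r(x)}(g)|^2\exp(tL(g))=\|\widehat x\|_2^2<\infty.$$
By Theorem \ref{conv}, the Fourier series $\sum_g r^{L(g)}\widehat x(g)\Lambda_\sigma(g)$ of $M_r(x)$ converges in operator norm to $M_r(x)$.
\end{proof}

For completeness, we also derive Theorems 1.2 and 1.3 of \cite{BC} and the remaining half of its Theorem 5.9. The arguments are essentially those given there. Following \cite{BC}, call $(\varphi_i)$ a \emph{Fourier summing net} if, for every $x\in C_r^*(G,\sigma)$, each series $\sum_g\varphi_i(g)\widehat x(g)\Lambda_\sigma(g)$ converges in operator norm and the sums tend to $x$ in that norm.

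\begin{corollary}
The following are Fourier summing nets for every $\sigma$, and the associated maps $M_\varphi$ are contractions.
\begin{itemize}
\item[1)] $\varphi_i(g)=|gF_i\cap F_i|/|F_i|$, where $(F_i)$ is a F\o lner net in an amenable group.
\item[2)] $(r^L)_{r\to1^-}$ on $\Z^n$, where $L$ is $|\cdot|_1$, $|\cdot|_2$ or $|\cdot|_2^2$.
\item[3)] $((1+tL)^{-q})_{t\to0^+}$ for large $q\in\N$, where $L:G\to[0,\infty)$ is proper and negative definite and $G$ has polynomial H-growth w.r.t.\ $L$.
\end{itemize}
\end{corollary}

\begin{proof}
1) The function $\varphi_i$ is the coefficient of the regular representation at the unit vector $|F_i|^{-1/2}\chi_{F_i}$. It has finite support, and $\varphi_i\to1$ pointwise. Apply Lemma \ref{mult} and (\ref{approx}).

2) The function $|\cdot|_2^2$ is negative definite. So is the absolute value on $\R$, because $|u-v|=\|\chi_{(-\infty,u]}-\chi_{(-\infty,v]}\|_{L^2(\R)}^2$. Summing over the coordinates gives the claim for $|\cdot|_1$, and averaging $|g\cdot u|$ over unit vectors $u$ gives it for $|\cdot|_2$. Since $c(E)\le|E|^{1/2}$ by the Cauchy-Schwarz inequality, the H-growth is polynomial. We are thus in case c) of Theorem \ref{AP}.

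3) The function
$$\psi_t=(1+tL)^{-q}=\frac1{(q-1)!}\int_0^\infty u^{q-1}\exp(-u)\exp(-utL)\,du$$
is positive definite and $\psi_t(e)\le1$, so Lemma \ref{mult} and (\ref{approx}) apply. Let $s$ be as in Theorem \ref{conv} and take $2q\ge s$. Then $\psi_t^2\,(1+L)^s$ is bounded for each $t>0$, so that theorem applies to $M_{\psi_t}(x)$.
\end{proof}

\end{document}
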